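\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\kb}{\overline{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\LL}{\mathscr{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[On the theorem of Chen and Harada]{On the linear independence theorem of Chen and Harada for multizeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Harada on the linear independence of special values attached to $g$-independent indices. It uses no $t$-motives, $t$-modules or $\mathrm{Ext}^1$-modules, and it quotes no transcendence theorem: the transcendence step is proved directly from Cramer's rule and the Gauss norm. The argument gives independence over $\overline{\Fq(\theta)}$.
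\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multizeta values in positive characteristic}
Put $A=\Fq[\theta]$, $k=\Fq(\theta)$ and $k_\infty=\Fq((1/\theta))$. Write $\Ci$ for a completed algebraic closure of $k_\infty$, with absolute value normalized by $|\theta|=q$, and $\kb$ for the algebraic closure of $k$ in $\Ci$. An index $\fs=(s_1,\dots,s_r)\in\mathbb{Z}_{>0}^r$ has weight $s_1+\cdots+s_r$ and depth $r$. Thakur \cite{Th04} attached to it the multizeta value (MZV)
\[
\zeta_A(\fs):=\sum_{\substack{a_1,\dots,a_r\in A\text{ monic}\\ \deg a_1>\cdots>\deg a_r}}\frac{1}{a_1^{s_1}\cdots a_r^{s_r}}\in k_\infty .
\]

Chang showed that MZVs of different weights are linearly independent \cite{C14}, and he found independent families of fixed weight in depth two \cite{C16}. Chen and Harada \cite{CH21} extended the latter result to any depth, and to a class of values that also contains alternating MZVs and Carlitz multiple polylogarithms at algebraic points. A basis of the span of all MZVs of a given weight has since been found \cite{ND21,CCM23,IKLNP24}. These works rest on the linear independence criterion of Anderson, Brownawell and Papanikolas \cite[Thm.~3.1.1]{ABP04}, known as the ABP criterion.

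Our purpose is to prove the theorem of Chen and Harada from first principles, including the part for which they appeal to that criterion.

\subsection{Statement of the main theorem}
For $f=\sum a_it^i\in\Ci((t))$ and $n\in\mathbb{Z}$, the $n$-fold twist of $f$ is $f^{(n)}:=\sum a_i^{q^n}t^i$. After fixing a $(q-1)$-th root of $-\theta$, put
\[
\Omega:=(-\theta)^{\frac{-q}{q-1}}\prod_{N\geq1}\Bigl(1-\frac{t}{\theta^{q^N}}\Bigr).
\]
This entire function has a simple zero at each $\theta^{q^N}$ with $N\geq1$, and it satisfies $\Omega^{(-1)}=(t-\theta)\Omega$. Given indices $\fs_i=(s_{i1},\dots,s_{ir_i})$ and polynomials $Q_{i1},\dots,Q_{ir_i}\in\kb[t]$, consider the deformation series
\begin{equation}\label{Eq:L}
\LL_{[i],j}:=\sum_{\ell_1>\cdots>\ell_j\geq0}(\Omega^{s_{i1}}Q_{i1})^{(\ell_1)}\cdots(\Omega^{s_{ij}}Q_{ij})^{(\ell_j)}\qquad(1\leq j\leq r_i),
\end{equation}
and put $\LL_{[i],0}:=1$ and $\LL_{[i]}:=\LL_{[i],r_i}$. For an index $\fs$ of weight $w$ and depth $r\geq2$, let
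\[
g(\fs):=\{w-s_1-\cdots-s_j\mid 1\leq j<r\},
\]
and let $g((w)):=\{0\}$. Following \cite{CH21}, we call indices $\fs_0,\dots,\fs_m$ of weight $w$ \emph{$g$-independent} if $g(\fs_0),\dots,g(\fs_m)$ are pairwise disjoint.

\begin{thm}[cf.~{\cite[Thm.~3.1]{CH21}}]\label{Thm:Main}
Let $\fs_0=(w),\fs_1,\dots,\fs_m$ be $g$-independent indices of weight $w$. Suppose that the polynomials $Q_{ij}\in\kb[t]$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] The series \eqref{Eq:L} converge for the Gauss norm on $|t|\leq1$.
\item[(b)] $\LL_{[i],j}(\theta)\neq0$ for $0\leq i\leq m$ and $1\leq j\leq r_i$.
\item[(c)] For $1\leq i\leq m$, the equation
\[
aQ_{ir_i}=(t-\theta)^{s_{ir_i}}h^{(-1)}-h
\]
has no solution with $0\neq a\in\Fq[t]$ and $h\in\kb[t]$.
\end{enumerate}
Then $\LL_{[0]}(\theta),\dots,\LL_{[m]}(\theta)$ are linearly independent over $\kb$, and in particular over $k$.
\end{thm}

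Under (a) the series are entire by Lemma~\ref{Lem:L}, so their values at $\theta$ make sense. Remark~\ref{Rem:Hyp} checks that the hypotheses of \cite[Thm.~3.1]{CH21} imply (a)--(c). The lower bound of \cite{CH21} for the dimension of the span of MZVs of fixed weight and depth is recovered in Corollary~\ref{Cor:Bound}.

The proof has two parts. The first shows that the functions $\LL_{[i]}$, together with those that occur in their twists, are linearly independent over $\kb(t)$. For this we keep the idea of \cite{CH21}, which goes back to \cite{C14,C16}, of separating functions by their orders of vanishing at $\theta^{q^N}$. We also use the denominator argument of \cite[Prop.~2.2.1]{CPY19}, in rank one. A comparison of one coefficient then replaces the fiber coproduct of dual $t$-motives, the torsion criterion in $\mathrm{Ext}^1$, and Anderson's isomorphism with a $t$-module. Direct work with difference equations of this kind also appears in \cite{ND21,CCM23,IKLNP24}.

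The second part, Proposition~\ref{Prop:Values}, passes from functions to values. Its statement is a form of the ABP criterion (see also \cite{C09}), and our contribution is a shorter proof. From \cite[\S3]{ABP04} we take the idea of transporting a relation to the points $\theta^{q^{-\nu}}$, a rescaling that clears denominators, and the use of a linear relation among the twists of an auxiliary function. Three changes remove the rest of the apparatus.
\begin{itemize}
\item We restrict scalars to the perfect closure of $k$. Only one absolute value is then involved, and conjugates and sizes of algebraic numbers disappear.
\item We divide each transported relation by its linear factor, a step familiar from the theory of $E$-functions \cite{Be06}, and form the auxiliary function from the quotients. The linear system to be solved then has bounded coefficients. As a result, Cramer's rule replaces the Riemann--Roch count and both Thue--Siegel lemmas of \cite{ABP04}.
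\item We bound the Gauss norm of the auxiliary function from below, instead of its leading Taylor coefficient. We therefore need neither the algebraicity of Taylor coefficients nor the Schwarz--Jensen formula.
\end{itemize}

The paper is organized as follows. After fixing notation in \S\ref{Sec:Notation}, we prove Proposition~\ref{Prop:Values} in \S\ref{Sec:Values} and record the basic properties of the series \eqref{Eq:L} in \S\ref{Sec:Series}. Theorem~\ref{Thm:Main} is proved in \S\ref{Sec:Main}. The applications are in \S\ref{Sec:App}, which is the only place where we rely on results from the literature.

\section{Preliminaries}

\subsection{Notations}\label{Sec:Notation}
The following symbols are used throughout.
\begin{itemize}
\setlength{\leftskip}{1.0cm}
\item[$\mathbb{E}=$] the ring of entire power series in $\Ci[[t]]$.
\item[$\|f\|_\rho=$] $\max_i|a_i|\rho^i$, for $f=\sum a_it^i$ and $\rho\geq1$.
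\item[$\|f\|=$] $\|f\|_1$, the Gauss norm.
\item[$\theta_\nu=$] $\theta^{q^{-\nu}}$, for $\nu\geq0$.
\item[$R=$] $\bigcup_{\nu\geq0}\Fq[\theta_\nu]$, a ring closed under $q$-th roots.
\item[$k'=$] the fraction field of $R$, which is the perfect closure of $k$.
\end{itemize}
Matrices are twisted entrywise, and the norm of a matrix is the largest norm of an entry. The norms $\|\cdot\|_\rho$ are ultrametric and multiplicative on $\mathbb{E}$. Twisting is an automorphism of $\mathbb{E}$, and
\[
\|f^{(n)}\|=\|f\|^{q^n},\qquad f^{(n)}(x^{q^n})=f(x)^{q^n}.
\]
A nonzero polynomial in $\theta_\nu$ over $\Fq$ has absolute value at least $1$. Hence
\begin{equation}\label{Eq:Integral}
\|b\|\geq1\qquad\text{for all nonzero }b\in R[t].
\end{equation}

\subsection{Frobenius difference equations and their special values}\label{Sec:Values}
We begin with Cramer's rule in the form that we need.

\begin{lem}\label{Lem:Cramer}
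Let $\Lambda$ be $R$ or $R[t]$, and let $X\geq1$. Any $N+1$ vectors in $\Lambda^N$ of norm at most $X$ satisfy a nontrivial linear relation whose coefficients lie in $\Lambda$ and have norm at most $X^N$.
\end{lem}

\begin{proof}
Let $d\leq N$ be the rank of the vectors. Choose $d+1$ of them and $d$ coordinates that form a matrix of rank $d$. Its signed $d\times d$ minors are the coefficients of such a relation.
\end{proof}

The next lemma says that a nonzero linear form in the solutions of a difference equation cannot be too small. The bound does not depend on the degree of the form in $t$.

\begin{lem}\label{Lem:Lower}
Let $\psi\in\mathbb{E}^n$ be a column vector with $\psi^{(-1)}=\Phi\psi$, where $\Phi\in\Mat_n(R[t])$. Let $P\in R[t]^n$ be a row vector with $P\psi\neq0$, and let $X\geq\max\{1,\|P\|,\|\Phi\|^2\}$. Then $\|P\psi\|\geq X^{-nq^n}$.
\end{lem}

\begin{proof}
Put $F:=P\psi$. We may assume $\|F\|<1$. We have $F^{(-j)}=P_j\psi$, where $P_0:=P$ and $P_{j+1}:=P_j^{(-1)}\Phi\in R[t]^n$. Since $X^{1/q}X^{1/2}\leq X$, induction gives $\|P_j\|\leq X$. Lemma~\ref{Lem:Cramer}, applied to $P_0,\dots,P_n$, yields a relation
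\[
b_0F+b_1F^{(-1)}+\cdots+b_eF^{(-e)}=0
\]
with $e\leq n$, $b_j\in R[t]$, $\|b_j\|\leq X^n$ and $b_e\neq0$. Put $\delta:=\|F^{(-e)}\|$, so that $0<\delta<1$. For $j<e$ we have $\|F^{(-j)}\|\leq\delta^q\leq\delta^2$. By \eqref{Eq:Integral} and the relation,
\[
\delta\leq\|b_eF^{(-e)}\|\leq X^n\delta^2 .
\]
Thus $\delta\geq X^{-n}$, and $\|F\|=\delta^{q^e}\geq X^{-nq^n}$.
\end{proof}

\begin{prop}\label{Prop:Values}
Let $\psi\in\mathbb{E}^n$ be a column vector with $\psi^{(-1)}=\Phi\psi$, where $\Phi\in\Mat_n(\kb[t])$ and $\Phi(\theta_\nu)$ is invertible for every $\nu\geq1$. If the entries of $\psi$ are linearly independent over $\kb[t]$, then the entries of $\psi(\theta)$ are linearly independent over $\kb$.
\end{prop}

\begin{proof}
Suppose that $u\psi(\theta)=0$ for some nonzero row vector $u\in\kb^{\,n}$.

\emph{Step 1: reduction to coefficients in $R$.}
Let $K$ be a finite extension of $k'$ containing the entries of $u$ and the coefficients of $\Phi$. Like $k'$, it is perfect. Let $V$ be a matrix whose rows form a $k'$-basis of $K^n$, the first row being $u$. These rows are also a $k'[t]$-basis of $K[t]^n$, so
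\[
V^{(-1)}\Phi=\Phi'V
\]
for a square matrix $\Phi'$ over $k'[t]$. For $\nu\geq1$, the rows of $V^{(-1)}\Phi(\theta_\nu)$ are again a $k'$-basis of $K^n$, so $\Phi'(\theta_\nu)$ is invertible. Choose $0\neq a\in R$ such that $a\Phi'$ has entries in $R[t]$. The vector $\psi':=a^{-q}V\psi$ satisfies $(\psi')^{(-1)}=a^{q-1}\Phi'\psi'$.

From now on we write $\psi$, $\Phi$ and $n$ for $\psi'$, $a^{q-1}\Phi'$ and their size. Thus $\Phi\in\Mat_n(R[t])$, each $\Phi(\theta_\nu)$ with $\nu\geq1$ is invertible, the entries of $\psi$ are linearly independent over $R[t]$, and the first entry vanishes at $\theta$.

\emph{Step 2: a bounded sequence of relations.}
Define nonzero row vectors $u_\nu\in R^n$ by
\[
u_0:=(1,0,\dots,0),\qquad u_{\nu+1}:=u_\nu^{(-1)}\Phi(\theta_{\nu+1}).
\]
The difference equation gives $u_{\nu+1}\psi(\theta_{\nu+1})=(u_\nu\psi(\theta_\nu))^{1/q}$. Hence $u_\nu\psi(\theta_\nu)=0$ for all $\nu$, and the functions
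\[
E_\nu:=\frac{u_\nu\psi}{t-\theta_\nu}
\]
are entire. Put $C:=\|\Phi\|_q^2\geq1$. As $|\theta_{\nu+1}|\leq q$, we have $\|u_{\nu+1}\|\leq\|u_\nu\|^{1/q}C^{1/2}$, so $\|u_\nu\|\leq C$ by induction. It follows that $\|E_\nu\|_\rho\leq C\|\psi\|_\rho$ for all $\nu$ and all $\rho\geq1$.

\emph{Step 3: a linear form that is too small.}
Let $D\geq1$ be an integer, and put $N:=nD$ and $\Delta:=\prod_{\nu=0}^N(t-\theta_\nu)$. Then $\|\Delta\|\leq q^{1+1/q+1/q^2+\cdots}\leq q^2$. The vectors $u_\nu\Delta/(t-\theta_\nu)\in R[t]^n$, for $0\leq\nu\leq N$, therefore have norm at most $B:=q^2C$. Their truncations modulo $t^D$ are $N+1$ vectors in $R^N$. By Lemma~\ref{Lem:Cramer} there are $c_\nu\in R$, not all zero, with $|c_\nu|\leq B^N$ and
\[
P:=\sum_{\nu=0}^Nc_\nu u_\nu\frac{\Delta}{t-\theta_\nu}\equiv0\pmod{t^D}.
\]
The points $\theta_\nu$ are distinct, so $P(\theta_\nu)\neq0$ whenever $c_\nu\neq0$. Hence $P\neq0$, and so $P\psi\neq0$.

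We have $P\psi=\Delta E$ with $E:=\sum c_\nu E_\nu\in\mathbb{E}$. Since $\Delta(0)\neq0$, the series $E$ is divisible by $t^D$, and thus $\|E\|\leq\rho^{-D}\|E\|_\rho$ for every $\rho\geq1$. Combining this with Lemma~\ref{Lem:Lower} for $X=B^{N+1}$, we get
\[
B^{-(nD+1)nq^n}\leq\|P\psi\|\leq q^2\rho^{-D}\|E\|_\rho\leq\rho^{-D}B^{nD+1}\|\psi\|_\rho .
\]
Take $D$-th roots and let $D\to\infty$ with $\rho$ fixed. This gives $\rho\leq B^{n(nq^n+1)}$ for every $\rho\geq1$, which is absurd.
\end{proof}

\subsection{Deformation series}\label{Sec:Series}
The following properties of the series \eqref{Eq:L} are known (see \cite{C14,CPY19}). We include the short proof.

\begin{lem}\label{Lem:L}
Assume condition {\rm(a)}. For $1\leq j\leq r_i$, the series $\LL_{[i],j}$ is entire and satisfies
\begin{equation}\label{Eq:DiffL}
\LL_{[i],j}-\LL_{[i],j}^{(1)}=\Omega^{s_{ij}}Q_{ij}\,\LL_{[i],j-1}^{(1)}.
\end{equation}
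Moreover, $\LL_{[i],j}(\theta^{q^N})=\LL_{[i],j}(\theta)^{q^N}$ for all $N\geq0$.
\end{lem}

\begin{proof}
Both sides of \eqref{Eq:DiffL} equal the sum of the terms of \eqref{Eq:L} with $\ell_j=0$. By induction on $j$, the right side is entire. The Taylor coefficients $c_d$ of $\LL_{[i],j}$ tend to $0$ by (a), so $|c_d|=|c_d-c_d^q|$ for large $d$. Since the $c_d-c_d^q$ are the coefficients of an entire series, $\LL_{[i],j}$ is entire. Finally, evaluating \eqref{Eq:DiffL} at the zero $\theta^{q^N}$ of $\Omega$ gives $\LL_{[i],j}(\theta^{q^N})=\LL_{[i],j}(\theta^{q^{N-1}})^q$ for $N\geq1$.
\end{proof}

\section{The main result and applications}

\subsection{Main Theorem}\label{Sec:Main}
In view of Proposition~\ref{Prop:Values}, what remains is a statement about functions.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
For $0\leq i\leq m$ and $0\leq j\leq r_i$, put
\[
w_{ij}:=w-s_{i1}-\cdots-s_{ij},\qquad f_{ij}:=\Omega^{w_{ij}}\LL_{[i],j}\in\mathbb{E}.
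\]
Thus $f_{i0}=\Omega^w$ and $f_{ir_i}=\LL_{[i]}$. We have $(\Omega^w)^{(-1)}=(t-\theta)^w\Omega^w$, and \eqref{Eq:DiffL} gives
\begin{equation}\label{Eq:Difff}
f_{ij}^{(-1)}=(t-\theta)^{w_{ij}}f_{ij}+(t-\theta)^{w_{i,j-1}}Q_{ij}^{(-1)}f_{i,j-1}\qquad(j\geq1).
\end{equation}
Let $\psi$ be the column vector consisting of $\Omega^w$ followed by the $f_{ij}$ with $j\geq1$, in lexicographic order. Then $\psi^{(-1)}=\Phi\psi$ for a lower triangular matrix $\Phi$ over $\kb[t]$ whose diagonal entries are powers of $t-\theta$. By Proposition~\ref{Prop:Values}, it suffices to show that the entries of $\psi$ are linearly independent over $\kb(t)$.

Let $\mathcal{B}$ be the list of entries other than $\LL_{[1]},\dots,\LL_{[m]}$, namely
\[
\Omega^w,\qquad\LL_{[0]},\qquad f_{ij}\quad(1\leq i\leq m,\ 1\leq j<r_i).
\]
By (b) and Lemma~\ref{Lem:L}, their orders at any point $\theta^{q^N}$ with $N\geq1$ are $w$, $0$ and $w_{ij}$, respectively. These numbers are distinct by $g$-independence. A nonzero rational function has order $0$ at $\theta^{q^N}$ for large $N$. The nonzero terms of a $\kb(t)$-linear combination of $\mathcal{B}$ therefore have distinct orders there and cannot cancel. So $\mathcal{B}$ is a basis of its $\kb(t)$-span $W$. By \eqref{Eq:Difff}, we have $W^{(-1)}\subset W$ and $\LL_{[i]}^{(-1)}\equiv\LL_{[i]}\pmod W$.

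It remains to show that $\LL_{[1]},\dots,\LL_{[m]}$ are independent modulo $W$. If they are not, choose a nontrivial relation
\[
G:=a_1\LL_{[1]}+\cdots+a_m\LL_{[m]}\in W,\qquad a_i\in\kb(t),
\]
with as few nonzero coefficients as possible. After renumbering and scaling, $a_1=1$. Twisting and subtracting gives the shorter relation $\sum(a_i^{(-1)}-a_i)\LL_{[i]}\in W$, so $a_i^{(-1)}=a_i$ for all $i$. Now \eqref{Eq:Difff} gives
\begin{equation}\label{Eq:G}
G^{(-1)}-G=\sum_{i=1}^ma_i(t-\theta)^{s_{ir_i}}Q_{ir_i}^{(-1)}f_{i,r_i-1}.
\end{equation}
For $i\geq1$ we have $\fs_i\neq(w)$, so $r_i\geq2$ and the $f_{i,r_i-1}$ are distinct members of $\mathcal{B}$.

Write $f:=f_{1,r_1-1}$, $s:=s_{1r_1}$ and $Q:=Q_{1r_1}$, and let $c\in\kb(t)$ be the coefficient of $f$ when $G$ is expanded in the basis $\mathcal{B}$. By \eqref{Eq:Difff}, the function $f$ occurs in $f^{(-1)}$ with coefficient $(t-\theta)^s$, and it occurs in the twist of no other member of $\mathcal{B}$. Comparing the coefficients of $f$ in \eqref{Eq:G}, we find $(t-\theta)^sc^{(-1)}-c=(t-\theta)^sQ^{(-1)}$. In terms of $h:=c-Q\in\kb(t)$, this reads
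\[
Q=(t-\theta)^sh^{(-1)}-h .
\]
Let $b\in\kb[t]$ be the monic denominator of $h$. Then
\[
b^{(-1)}h=(t-\theta)^s(bh)^{(-1)}-b^{(-1)}Q
\]
is a polynomial, so $b$ divides $b^{(-1)}$. Both are monic of the same degree, so $b=b^{(-1)}$, that is, $b\in\Fq[t]$. The last equation becomes $bQ=(t-\theta)^s(bh)^{(-1)}-bh$ with $bh\in\kb[t]$, contradicting (c).
\end{proof}

\begin{rem}\label{Rem:Hyp}
The hypotheses of \cite[Thm.~3.1]{CH21} are $g$-independence, our condition (b), and the conditions (2.2) and (2.3) of that paper for $0\leq i\leq m$.

Their (2.3) asks that $aQ_{ir_i}\notin(\sigma-1)C^{\otimes s_{ir_i}}$ for nonzero $a\in\Fq[t]$. Here $C^{\otimes s}$ is $\kb[t]$ with $\sigma h=(t-\theta)^sh^{(-1)}$. This is (c), except that we do not need it for $i=0$.

Their (2.2) is the convergence condition. It says that the Gauss norm of the general term of $\LL_{[i],r_i}$ tends to $0$. (Its exponents must be ordered as in the sum \eqref{Eq:L}; the arXiv version prints the inequalities in reverse.) This gives (a) for every $j$. Indeed, no $Q_{ij}$ is zero by (b). With $d:=r_i-j$, the term of $\LL_{[i],r_i}$ indexed by $(\ell_1+d,\dots,\ell_j+d,d-1,\dots,0)$ is therefore a fixed nonzero series times the $d$-fold twist of the general term of $\LL_{[i],j}$.

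Condition (b) is left implicit in the introductory statement \cite[Thm.~1.2]{CH21}. It cannot simply be dropped, since $Q_{11}=0$ would give $\LL_{[1]}=0$.
\end{rem}

\subsection{Some applications}\label{Sec:App}
To apply the theorem to MZVs we quote two facts. First, $\zeta_A(\fs)\neq0$ for every index $\fs$ \cite{Th09}. Second, Anderson and Thakur \cite{AT90,AT09} constructed, for each $s\geq1$, a polynomial $H_{s-1}\in A[t]$ with $\|\Omega^sH_{s-1}\|<1$ such that the choice $Q_{ij}=H_{s_{ij}-1}$ gives
\begin{equation}\label{Eq:AT}
\LL_{[i],j}(\theta)=\Gamma_{s_{i1}}\cdots\Gamma_{s_{ij}}\,\Omega(\theta)^{s_{i1}+\cdots+s_{ij}}\,\zeta_A(s_{i1},\dots,s_{ij}).
\end{equation}
Here $\Gamma_s\in A\setminus\{0\}$ is the Carlitz gamma value. Let $\mathcal{Z}_w^r$ denote the $k$-span of the MZVs of weight $w$ and depth $r$.

\begin{cor}[{\cite[Prop.~3.4, Cor.~3.6]{CH21}}]\label{Cor:Bound}
Let $\fs_0=(w),\fs_1,\dots,\fs_m$ be $g$-independent, and suppose that $q-1$ does not divide $s_{ir_i}$ for $1\leq i\leq m$. Then $\zeta_A(\fs_0),\dots,\zeta_A(\fs_m)$ are linearly independent over $\kb$. In particular, for $r\geq2$,
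\[
\dim_k\mathcal{Z}_w^r\geq\mu\quad\text{and}\quad\dim_k(\mathcal{Z}_w^1+\mathcal{Z}_w^r)\geq\mu+1,\qquad\text{where }
\mu:=\left\lfloor\frac{w-1-\lfloor\frac{w-1}{q-1}\rfloor}{r-1}\right\rfloor .
\]
\end{cor}

\begin{proof}
Take $Q_{ij}=H_{s_{ij}-1}$. The two facts above give (a) and (b). To check (c), suppose that $aH_{s-1}=(t-\theta)^sh^{(-1)}-h$ with $0\neq a\in\Fq[t]$ and $h\in\kb[t]$. Put $L:=\sum_{\ell\geq0}(\Omega^sH_{s-1})^{(\ell)}$. By \eqref{Eq:DiffL}, the entire series
\[
b:=aL-(\Omega^sh)^{(-1)}=aL-(t-\theta)^s\Omega^sh^{(-1)}
\]
satisfies $b=b^{(1)}$, so it lies in $\Fq[t]$. Evaluation at $\theta$ shows that $L(\theta)=\Gamma_s\Omega(\theta)^s\zeta_A(s)$ lies in $k$. Hence $|\Omega(\theta)^s|=q^{-sq/(q-1)}$ is an integral power of $q$, and $q-1$ divides $s$. So (c) holds, and the first assertion follows from Theorem~\ref{Thm:Main} and \eqref{Eq:AT}.

The integers in $[1,w-1]$ not divisible by $q-1$ contain $\mu$ disjoint subsets of size $r-1$. Such a subset $\{x_1>\cdots>x_{r-1}\}$ is the image under $g$ of the index $(w-x_1,x_1-x_2,\dots,x_{r-2}-x_{r-1},x_{r-1})$. The first assertion, applied to $(w)$ and these $\mu$ indices, gives both bounds.
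\end{proof}

\begin{rem}
The argument of \S\ref{Sec:Values} also proves the ABP criterion in its usual lifting form. Let $\psi\neq0$ and $\Phi$ be as in Proposition~\ref{Prop:Values}, but without the independence assumption, and let $u\psi(\theta)=0$ with $u\in\kb^{\,n}$. Let the column vector $\psi_*$ be a basis of the $\kb[t]$-span of the entries of $\psi$. There are matrices $U$, $T$ and $\Phi_*$ over $\kb[t]$ with
\[
\psi=U\psi_*,\qquad\psi_*=T\psi,\qquad\psi_*^{(-1)}=\Phi_*\psi_* .
\]
They satisfy $TU=I$ and $U^{(-1)}\Phi_*=\Phi U$, so $\Phi_*(\theta_\nu)$ is invertible for $\nu\geq1$. Proposition~\ref{Prop:Values} for $\psi_*$ gives $uU(\theta)=0$. Hence $P:=u(I-UT)\in\kb[t]^n$ satisfies $P\psi=0$ and $P(\theta)=u$.
\end{rem}

\end{document}
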